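\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ddiv}{div}
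\DeclareMathOperator{\Var}{Var}

\title{A short proof of the invariance principle for the\\ $2d$ weakly self-repelling Brownian polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cannizzaro and Giles proved that, under weak coupling, the self-repelling Brownian polymer in the critical dimension $d=2$ converges to a Brownian motion with an explicit enhanced diffusivity. We give a short, self-contained proof of their theorem. It applies It\^o's formula to a plane wave multiplied by one explicit observable of the environment, whose chaos kernels are products over frequencies listed in increasing order of size. The diffusivity comes out of an exact identity, and the error is controlled by an elementary pointwise bound.

The argument also gives the rate $|\log\eps|^{-1/2}$ for the quenched characteristic functions, in mean square over the environment. The scaling limit of the environment seen by the particle follows as a corollary.
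\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction and related works}

The self-repelling Brownian polymer (SRBP) is a Brownian particle pushed down the gradient of its own mollified occupation measure,
\[
\dd X_t=\dd B_t-\gamma^2\Big(\int_0^t\nabla V(X_t-X_s)\,\dd s\Big)\dd t ,
\]
where $V$ is the mollifier and $\gamma>0$ the coupling constant. It goes back to \cite{NRW,DR} and is the continuum version of the ``true'' self-avoiding walk of \cite{APP}. Much of what is known about it relies on the fact that the drift field, viewed from the particle, is a Markov process with a Gaussian invariant measure. This led to superdiffusive bounds for $d=1$ \cite{TTV} and $d=2$ \cite{TV}, and to a central limit theorem for $d\ge3$ \cite{HTV}.

For $d=2$ the mean-square displacement is predicted to grow like $t\sqrt{\log t}$ \cite{TV}. Cannizzaro and Giles \cite{CG} observed the polymer at distance $\eps^{-1}$, with $\gamma^2$ of order $1/|\log\eps|$, and proved an invariance principle whose diffusivity displays this square root. We know of no other proof of their result. The analogous statement for a diffusion in the curl of the Gaussian free field (GFF) is in \cite{YY}. For several other critical models, scaling limits are now known at fixed coupling \cite{ABK,CMT,CKM,Mou}.

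The proof in \cite{CG} extends the martingale approximation of Kipnis and Varadhan \cite{KV}. The resolvent equation is truncated at a finite chaos and solved approximately through a replacement lemma, as in \cite{CGT}. Removing the truncation takes a graded sector condition and weighted a priori estimates. A ``nuisance region'', in which large frequencies nearly cancel, needs a long separate analysis. Finally, the variance of the quadratic variation is estimated, so that a triangular martingale central limit theorem applies.

The proof below keeps the Wiener chaos description of the generator and the It\^o trick. Of the steps just listed, only the cancellation in the nuisance region survives, as the one-line inequality \eqref{e:odd}. Two changes make this possible.

First, we correct the plane wave $e^{\iota\theta\cdot X_t}$ instead of the position $X_t$. The characteristic function then solves a linear integral equation up to a small error, and no limit theorem for martingales is needed. This is in the spirit of Bloch waves in periodic homogenisation, and of the resolvent and semigroup convergence used in \cite{CMT}.

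Second, we write the corrector in closed form, with each frequency coupled only to its neighbours in order of size. The idea of building a corrector scale by scale is taken from the work of Chatzigeorgiou, Morfe, Otto and Wang \cite{CMOW} on the diffusion in the curl of the GFF. Morfe, Otto and Wagner \cite{MOW1,MOW2} approximate the gradient of that corrector by a linear matrix-valued It\^o equation in the scale parameter, and our product formula is modelled on the chaos expansion of such an equation. Whether the methods of \cite{CMOW} could be used for the SRBP was left open in \cite{CG}. Our main observation is that, on this product, the annihilation part of the SRBP generator can be computed exactly (Lemma~\ref{l:exact}) and the remaining error can be bounded pointwise (Lemma~\ref{l:pointwise}).

\subsection{The model and main results}

Our hypotheses on $V$ are those of \cite{CG}, except that we leave its total mass free.

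\begin{assumption}\label{a:V}
The function $V\colon\R^2\to\R$ is smooth, radial and positive semi-definite, it decays faster than any power, and $\int V>0$.
\end{assumption}

With $\iota=\sqrt{-1}$, we normalise the Fourier transform by
\begin{equation}\label{e:FT}
V(x)=\int e^{\iota p\cdot x}\,\hat V(p)\,\dd p,\qquad\text{so that}\qquad \hat V(0)=\frac1{(2\pi)^2}\int V .
\end{equation}
The function $\hat V$ is radial, bounded and Lipschitz. By Bochner's theorem and the smoothness of $V$, it is non-negative and has finite moments of all orders.

Let $\pi$ be the law of the gradient of the smoothed GFF. This is the centred Gaussian field $\omega=(\omega^1,\omega^2)$ on $\R^2$ with
\begin{equation}\label{e:cov}
\E_\pi[\omega^i(x)\omega^j(y)]=-\partial^2_{ij}V*G(x-y)=\int e^{\iota p\cdot(x-y)}\frac{p^ip^j}{|p|^2}\hat V(p)\,\dd p ,
\end{equation}
where $G(x)=-(2\pi)^{-1}\log|x|$. Almost surely, $\omega$ is smooth and grows at most linearly. Given such a field, and a planar Brownian motion $B$ with law $\mathbb P$, the SRBP is the solution of
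\begin{equation}\label{e:sde}
\dd X_t=\dd B_t-\gamma\,\omega(X_t)\,\dd t-\gamma^2\Big(\int_0^t\nabla V(X_t-X_s)\,\dd s\Big)\dd t,\qquad X_0=0 .
\end{equation}
The drift is locally Lipschitz in the path and has linear growth, so there is a unique global strong solution. We write $\E$ for the expectation over $B$ at fixed $\omega$, and $\bfE$ for the expectation under the annealed law $\bfP=\pi\otimes\mathbb P$. For $\alpha>0$ and $\eps\in(0,1)$, the weak coupling scaling is
\begin{equation}\label{e:weak}
X^\eps_t=\eps X_{t/\eps^2},\qquad \gamma=\gamma(\eps)=\frac{\alpha}{\sqrt{\log(1+\eps^{-2})}} .
\end{equation}
The following is the main theorem of \cite{CG}, with a rate added.

\begin{theorem}\label{t:main}
Assume \eqref{e:weak} and set
\begin{equation}\label{e:diff}
\varsigma^2=\sqrt{1+4\pi\hat V(0)\,\alpha^2}.
\end{equation}
For all $\theta_1,\dots,\theta_n\in\R^2$ and $0\le t_0\le\dots\le t_n$, there is a constant $C$, independent of $\eps$, such that
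\begin{equation}\label{e:fdd}
\Big\|\E\Big[e^{\iota\sum_{k=1}^n\theta_k\cdot(X^\eps_{t_k}-X^\eps_{t_{k-1}})}\Big]-e^{-\frac12\varsigma^2\sum_{k=1}^n|\theta_k|^2(t_k-t_{k-1})}\Big\|_{L^2(\pi)}\le C\gamma(\eps).
\end{equation}
In particular, the finite dimensional distributions of $X^\eps$ converge in $\pi$-probability to those of $\varsigma W$, where $W$ is a standard planar Brownian motion. Moreover, for every $T>0$, the law of $X^\eps$ under $\bfP$ converges to that of $\varsigma W$ on $C([0,T],\R^2)$.
\end{theorem}

\begin{remark}[Normalisation]
For $\hat V(0)=1$, \eqref{e:diff} is the value $\sqrt{1+4\pi\alpha^2}$ stated in \cite{CG}. The computations there use $\hat V(0)=1$ and the spectral measure $\hat V(p)|p|^{-2}\dd p$, which by \eqref{e:FT} corresponds to $\int V=(2\pi)^2$. If the condition $\int V=1$ in the arXiv version of \cite{CG} is taken literally, the constant should read $\sqrt{1+\alpha^2/\pi}$. The difference is a factor $2\pi$ in the definition of $\alpha$, and Theorem~\ref{t:main} covers both conventions. As a check, the trace of \eqref{e:cov} is $V(x-y)$, so first order perturbation theory predicts an excess diffusivity $\gamma^2\int_0^{\eps^{-2}}\E V(B_s)\,\dd s\approx\frac{\alpha^2}{2\pi}\int V$. This agrees with \eqref{e:diff}.
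\end{remark}

The environment seen by the particle is the process
\begin{equation}\label{e:env}
\eta_t(x)=\omega(x+X_t)+\gamma\int_0^t\nabla V(x+X_t-X_s)\,\dd s .
\end{equation}
Its scaling limit is the second theorem of \cite{CG}, where it is proved separately, through a martingale problem. We will deduce it from Theorem~\ref{t:main}. Set $\eta^\eps_t(x)=\eps^{-1}\eta_{t/\eps^2}(x/\eps)$. As in \cite{CG}, we regard $\eta^\eps_t$ as an element of the dual $H^*$ of the Hilbert space $H$ of vector fields with norm $\|g\|_H=\|(1+|x|^2)(1-\Delta)^{25}g\|_{L^2}$.

\begin{theorem}\label{t:env}
Assume \eqref{e:weak}. Let $\bar\omega$ be $(\int V)^{1/2}$ times the gradient of a GFF independent of $W$. For every $T>0$, the law of $\eta^\eps$ under $\bfP$ converges on $C([0,T],H^*)$ to that of $\bar\eta_t=\bar\omega(\,\cdot+\varsigma W_t)$.
\end{theorem}

The process $\bar\eta$ is the explicit solution of the transport equation $\dd\bar\eta_t=\varsigma\nabla\bar\eta_t\circ\dd W_t$ started from $\bar\omega$, in terms of which the limit is stated in \cite{CG}.

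\subsection{Structure of the paper}

Section~\ref{s:reduction} reduces the problem to finding an observable with two properties. Section~\ref{s:observable} defines the observable and checks the first, and Section~\ref{s:residual} checks the second. Theorems~\ref{t:main} and~\ref{t:env} are deduced in Sections~\ref{s:IP} and~\ref{s:env}. Appendix~\ref{s:reversal} proves the stationarity and time reversal symmetry of the environment. We use only textbook stochastic calculus and the standard facts on Wiener chaos recalled next.

\subsection*{Notation and Wiener space analysis}

Both $\gamma$ and $\eps$ can be absorbed into $V$ and $\omega$, as we do in Section~\ref{s:IP}. Therefore, \emph{in Sections~\ref{s:reduction}--\ref{s:residual} and in the appendix, $\gamma=1$ and $V$ is any function satisfying Assumption~\ref{a:V}}. Set
\[
\mu(\dd p)=\frac{\hat V(p)}{|p|^2}\,\dd p,\qquad \delta=\sup\hat V,\qquad M=\sup_{k\in\R^2}\int\frac{|p|^2}{1+|p+k|^2}\,\mu(\dd p).
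\]
Weak coupling will mean that $\delta\to0$ while $M$ stays bounded. Directly from the definitions, for all $r>0$,
\begin{equation}\label{e:basic}
\mu(|p|>1)\le2M,\qquad\int_{|p|>r}\frac{r^2}{|p|^2}\,\mu(\dd p)\le\pi\delta,\qquad\int_{|p|<1}|p|^2\mu(\dd p)\le\pi\delta .
\end{equation}
In Sections~\ref{s:reduction}--\ref{s:residual}, the constants $C$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on an upper bound for $\delta+M$. They may change from line to line.

All $L^2$ spaces are complex. For every $a\ge0$, the functions $p\mapsto\iota p^je^{\iota p\cdot x}$, with $j\in\{1,2\}$ and $x\in\R^2$, span a dense subspace of $L^2((2+|p|)^a\mu)$. Indeed, if $f$ is orthogonal to all of them, then the finite measures $p^j\bar f(p)(2+|p|)^a\mu(\dd p)$ have zero Fourier transform. By \eqref{e:cov}, the assignment $Z(\iota p^je^{\iota p\cdot x})=\omega^j(x)$ thus extends to an isometry $Z$ from $L^2(\mu)$ onto the first chaos of $L^2(\pi)$.

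Every $\psi\in L^2(\pi)$ has an expansion $\psi=\sum_n\frac1{n!}I_n(\psi_n)$ into multiple Wiener integrals with respect to $Z$, with symmetric kernels $\psi_n$. Following \cite{Gui}, we view the kernels as a single function $\psi(\sigma)=\psi_n(p_1,\dots,p_n)$ of the finite set $\sigma=\{p_1,\dots,p_n\}\subset\R^2$. We always write $n$ for the size of $\sigma$ and, ignoring null sets, label its points so that $|p_1|<\dots<|p_n|$. Then
\begin{equation}\label{e:norm}
\|\psi\|^2:=\E_\pi|\psi|^2=\sum_{n\ge0}\int_{|p_1|<\dots<|p_n|}|\psi(\sigma)|^2\,\mu(\dd p_1)\cdots\mu(\dd p_n).
\end{equation}
The constant random variable $\one$ has kernel $1$ at $\sigma=\emptyset$ and $0$ elsewhere. For $h\in L^2(\mu)$, the creation and annihilation operators are
\[
a^+_h\psi(\sigma)=\sum_{p\in\sigma}h(p)\,\psi(\sigma\setminus p),\qquad a^-_h\psi(\sigma)=\int h(-q)\,\psi(\sigma\cup q)\,\mu(\dd q).
\]
We need three facts about them, for which see \cite{Jan}. On the $n$-th chaos, both have norm at most $\sqrt{n+1}\,\|h\|_{L^2(\mu)}$. On polynomials, multiplication by $Z(h)$ equals $a_h^++a_h^-$. Lastly, $a^-_h$ acts on polynomials as the derivation which sends $Z(g)$ to $\int h(-q)g(q)\mu(\dd q)$.

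\section{From the environment seen by the particle to characteristic functions}\label{s:reduction}

This section bounds the characteristic function of $X_t$ in terms of two norms of an arbitrary observable (Theorem~\ref{t:criterion}). The preliminary lemmas are known in substance: see \cite{TTV,HTV,TV} for the reversal symmetry and the generator, and \cite{LZ,GJ,CG} for the It\^o trick. We prove them in the form we need, which includes the factor $e^{\iota\theta\cdot X_t}$.

\subsection{The environment process and its twisted generator}

By \eqref{e:sde}, \eqref{e:env} and It\^o's formula,
\begin{equation}\label{e:spde}
\dd X_t=\dd B_t-\eta_t(0)\,\dd t,\qquad \dd\eta_t(x)=(\dd X_t\cdot\nabla)\eta_t(x)+\big(\tfrac12\Delta\eta_t(x)+\nabla V(x)\big)\dd t .
\end{equation}
By uniqueness for \eqref{e:sde}, the process $(X_{s+t}-X_s)_{t\ge0}$ is the SRBP in the environment $\eta_s$, driven by $(B_{s+t}-B_s)_{t\ge0}$. We call this the Markov property.

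\begin{lemma}[Yaglom reversibility]\label{l:reversal}
For $T>0$, the law of $(\omega,(X_t)_{t\le T})$ under $\bfP$ is invariant under the map
\[
\cR_T(\omega,X)=\big(-\eta_T,\,(X_{T-t}-X_T)_{t\le T}\big),
\]
and $\eta_t\circ\cR_T=-\eta_{T-t}$. In particular, $\eta_T$ has law $\pi$ for every $T$, so that $\eta$ is stationary.
\end{lemma}

The proof is in Appendix~\ref{s:reversal}. Now fix $\theta\in\R^2$ with $|\theta|\le1$, and let
\[
K=K(\sigma)=\theta+\sum_{p\in\sigma}p
\]
be the total frequency. Define $\nabla_\theta\psi=\iota K\psi$, $\cS_\theta\psi=\frac12|K|^2\psi$ and $\cL_\theta=-\cS_\theta+\cA_\theta$, where
\begin{equation}\label{e:A}
\cA_\theta\psi(\sigma)=\sum_{p\in\sigma}p\cdot\big(K(\sigma)-p\big)\,\psi(\sigma\setminus p)-K(\sigma)\cdot\int q\,\psi(\sigma\cup q)\,\mu(\dd q).
\end{equation}
We let these operators act on the space $\cD$ of those $\psi$ for which the norm $\|\Lambda\psi\|$ is finite, where $\Lambda(\sigma)=\prod_{p\in\sigma}(2+|p|)^2$.

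\begin{lemma}\label{l:ito}
For $\psi\in\cD$ and $t\ge0$, $\bfP$-almost surely,
\begin{equation}\label{e:dynkin}
\begin{split}
\cM_t(\psi)&:=e^{\iota\theta\cdot X_t}\psi(\eta_t)-\psi(\eta_0)-\int_0^te^{\iota\theta\cdot X_s}\cL_\theta\psi(\eta_s)\,\dd s\\
&\phantom{:}=\int_0^te^{\iota\theta\cdot X_s}\nabla_\theta\psi(\eta_s)\cdot\dd B_s .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\psi$ is a polynomial in finitely many of the $\omega^j(x)$. Translating $\omega$ by $y$ multiplies kernels by $\prod_{p\in\sigma}e^{\iota p\cdot y}$, so $\nabla_\theta\psi$ is the gradient at $y=0$ of $e^{\iota\theta\cdot y}\psi(\omega(\cdot+y))$. The derivative of $\psi$ in the direction $\nabla V$ is $a^-_{|p|^2}\psi$, because $a^-_{|p|^2}\,\omega(x)=\nabla V(x)$. Hence \eqref{e:spde} and It\^o's formula give \eqref{e:dynkin}, with the operator
\begin{equation}\label{e:gen}
\tfrac12\nabla_\theta\cdot\nabla_\theta-\omega(0)\cdot\nabla_\theta+a^-_{|p|^2}
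\end{equation}
in place of $\cL_\theta$. Since $\omega(0)=Z(\iota p)$, the kernel of $-\omega(0)\cdot\nabla_\theta\psi$ is
\[
\sum_{p\in\sigma}p\cdot(K-p)\,\psi(\sigma\setminus p)-\int q\cdot(K+q)\,\psi(\sigma\cup q)\,\mu(\dd q).
\]
The term with $|q|^2$ cancels $a^-_{|p|^2}\psi$, so \eqref{e:gen} equals $\cL_\theta$.

The space $\cD$ is the Fock space over $L^2((2+|p|)^4\mu)$, so these polynomials are dense in it. Both $|K|$ and $\sqrt{n+1}$ are at most $\Lambda^{1/2}$, so $\nabla_\theta$ and \eqref{e:gen} are bounded from $\cD$ to $L^2(\pi)$. By stationarity, every term of \eqref{e:dynkin} is therefore continuous as a map from $\cD$ to $L^2(\bfP)$, and the identity extends to $\cD$.
\end{proof}

\subsection{The It\^o trick and a moment bound}

Write $\|f\|_{-1}=\|(1+|K|^2)^{-1/2}f\|$.

\begin{lemma}[It\^o trick]\label{l:trick}
For $f\in L^2(\pi)$, $t\ge0$ and $m=2$,
\[
\Big\|\int_0^te^{\iota\theta\cdot X_s}f(\eta_s)\,\dd s\Big\|_{L^m(\bfP)}\lesssim(\sqrt t+t)\,\|f\|_{-1}.
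\]
If $f$ is in the first chaos, the same holds for $m=4$.
\end{lemma}

\begin{proof}
By density we may assume that $f\in\cD$. Let $\psi=(1+|K|^2)^{-1}f$. Then $f=\psi+2\cS_\theta\psi$, and both $\|\psi\|$ and $\|\nabla_\theta\psi\|$ are at most $\|f\|_{-1}$. Let $\check\psi(\omega)=\psi(-\omega)$. The map $\psi\mapsto\check\psi$ multiplies kernels by $(-1)^n$, so it commutes with $\cS_\theta$ and anticommutes with $\cA_\theta$. The first line of \eqref{e:dynkin} then gives
\[
e^{\iota\theta\cdot X_t}\big(\cM_t(\check\psi)\circ\cR_t\big)=\psi(\eta_0)-e^{\iota\theta\cdot X_t}\psi(\eta_t)+\int_0^te^{\iota\theta\cdot X_s}(\cS_\theta+\cA_\theta)\psi(\eta_s)\,\dd s .
\]
Adding $\cM_t(\psi)$ removes the boundary terms and $\cA_\theta$. Hence
\[
\int_0^te^{\iota\theta\cdot X_s}f(\eta_s)\,\dd s=\int_0^te^{\iota\theta\cdot X_s}\psi(\eta_s)\,\dd s+\cM_t(\psi)+e^{\iota\theta\cdot X_t}\big(\cM_t(\check\psi)\circ\cR_t\big).
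\]
By Lemmas~\ref{l:reversal} and~\ref{l:ito} and the Burkholder--Davis--Gundy inequality, the $L^m(\bfP)$ norm of the right hand side is at most $t\|\psi\|_{L^m(\pi)}+C\sqrt t\,\|\nabla_\theta\psi\|_{L^m(\pi)}$. This settles $m=2$. If $f$ is in the first chaos, then $\psi$ and $\nabla_\theta\psi$ are Gaussian, and their $L^4$ and $L^2$ norms are comparable.
\end{proof}

\begin{corollary}\label{c:moment}
For all $t\ge0$, we have $\bfE|X_t|^4\lesssim t^2+t^4$.
\end{corollary}

\begin{proof}
Recall that $X_t=B_t-\int_0^t\eta_s(0)\,\dd s$. Apply Lemma~\ref{l:trick} with $\theta=0$ to $f=\omega^j(0)=Z(\iota p^j)$, for which $\|f\|_{-1}^2\le M$.
\end{proof}

\subsection{A sufficient condition}

\begin{theorem}\label{t:criterion}
For all $\psi\in\cD$, $\kappa\ge0$ and $t\ge0$,
\[
\big\|\E[e^{\iota\theta\cdot X_t}]-e^{-\kappa t}\big\|\lesssim\|\psi-\one\|+(\sqrt t+t)\,\|\cL_\theta\psi+\kappa\one\|_{-1}.
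\]
\end{theorem}

\begin{proof}
Let $u_t=\E[e^{\iota\theta\cdot X_t}]\in L^2(\pi)$. Applying $\E$ to \eqref{e:dynkin} gives $u_t=1-\kappa\int_0^tu_s\,\dd s+r_t$, where
\[
r_t=(\psi-\one)-\E\big[e^{\iota\theta\cdot X_t}(\psi-\one)(\eta_t)\big]+\E\int_0^te^{\iota\theta\cdot X_s}(\cL_\theta\psi+\kappa\one)(\eta_s)\,\dd s .
\]
The solution of this linear equation is $u_t=e^{-\kappa t}+r_t-\kappa\int_0^te^{-\kappa(t-s)}r_s\,\dd s$. Therefore $\|u_t-e^{-\kappa t}\|\le2\sup_{s\le t}\|r_s\|$. Jensen's inequality, stationarity and Lemma~\ref{l:trick} give the required bound on $\|r_s\|$.
\end{proof}

\section{An explicit observable}\label{s:observable}

In this section and the next, $|\theta|=1$ and we put $p_0=\theta$. We look for $\psi$ close to $\one$ such that $\cL_\theta\psi$ is almost constant.

Here is the motivation for our choice. Under weak coupling, $\mu$ spreads a bounded mass over many scales, so typically $|p_0|\ll|p_1|\ll\dots\ll|p_n|$ and $K\approx p_n$. Suppose that the integral in \eqref{e:A} only changes the diffusivity at frequency $p_n$ from $1$ to some $D(|p_n|)$. The leading terms of the equation $\cL_\theta\psi(\sigma)=0$ are then
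\[
\tfrac12D(|p_n|)\,|p_n|^2\,\psi(\sigma)=p_n\cdot p_{n-1}\,\psi(\sigma\setminus p_n).
\]
We take this recursion as the definition of $\psi$. The function $D$ is the counterpart of the scale-dependent diffusivity of \cite{CG,CMOW}.

\begin{definition}\label{d:psi}
For $r\ge1$ and $|p|\ge1$, let
\[
D(r)=\sqrt{1+4\mu(\{q:|q|>r\})},\qquad w(p)=\frac{2p}{D(|p|)\,|p|^2}.
\]
Set $\psi(\sigma)=0$ if $\sigma$ meets the unit disc. Otherwise set
\begin{equation}\label{e:psi}
\psi(\sigma)=\prod_{j=1}^nw(p_j)\cdot p_{j-1},
\end{equation}
so that in particular $\psi(\emptyset)=1$.
\end{definition}

We have $1\le D\le\sqrt{1+8M}$ and $|w(p)|\le2/|p|$. The resulting bound on the product telescopes, and gives
\begin{equation}\label{e:size}
|\psi(\sigma)|\le\frac{2^n}{|p_n|}.
\end{equation}

\begin{lemma}\label{l:L2}
The observable $\psi$ belongs to $\cD$, and $\|\psi-\one\|^2\lesssim\delta$.
\end{lemma}

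\begin{proof}
By \eqref{e:norm} and \eqref{e:size}, $\|\Lambda\psi\|^2\le\exp\big(4\int_{|p|>1}(2+|p|)^4\mu(\dd p)\big)<\infty$. For the second claim, integrate over $p_n$ first and use \eqref{e:basic}. The other points are ordered and lie outside the unit disc, so
\[
\|\psi-\one\|^2\le\sum_{n\ge1}4^n\,\pi\delta\,\frac{(2M)^{n-1}}{(n-1)!}=4\pi\delta\,e^{8M}.\qedhere
\]
\end{proof}

The next identity takes the place of the replacement lemma of \cite{CGT,CG}.

\begin{lemma}\label{l:exact}
For every $\sigma$, including $\sigma=\emptyset$,
\[
\int q\,\psi(\sigma\cup q)\,\mu(\dd q)=\frac{D(|p_n|)-1}2\,p_n\,\psi(\sigma).
\]
\end{lemma}

\begin{proof}
Both sides vanish if $\sigma$ meets the unit disc, so assume that it does not. Only $|q|>1$ contributes, and the integral converges absolutely by \eqref{e:size}.

If $|p_{j-1}|<|q|<|p_j|$ for some $1\le j\le n$, then inserting $q$ replaces the factor $w(p_j)\cdot p_{j-1}$ in \eqref{e:psi} by $(w(p_j)\cdot q)(w(q)\cdot p_{j-1})$. This is even in $q$. The integrand is therefore odd, and the annulus contributes zero.

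If $|q|>|p_n|$, then $\psi(\sigma\cup q)=(w(q)\cdot p_n)\,\psi(\sigma)$, and the angular average of $q\,(w(q)\cdot p_n)$ is $p_n/D(|q|)$. To conclude, note that
\[
\int_{|q|>r}\frac{\mu(\dd q)}{D(|q|)}=\int_0^{\mu(|q|>r)}\frac{\dd y}{\sqrt{1+4y}}=\frac{D(r)-1}2 .\qedhere
\]
\end{proof}

Inserting Lemma~\ref{l:exact} into \eqref{e:A} leaves a formula without integrals:
\begin{equation}\label{e:Lpsi}
\cL_\theta\psi(\sigma)=\sum_{j=1}^np_j\cdot(K-p_j)\,\psi(\sigma\setminus p_j)-\tfrac12K\cdot\big(K-p_n+D(|p_n|)p_n\big)\,\psi(\sigma).
\end{equation}
In particular, $\cL_\theta\psi(\emptyset)=-\frac12D(1)$. This identifies the diffusivity.

\section{Estimates for the residual}\label{s:residual}

Let $\rho=\cL_\theta\psi+\frac12D(1)\one$. Its kernel vanishes at $\emptyset$ and equals \eqref{e:Lpsi} elsewhere. This section proves the following estimate.

\begin{proposition}\label{p:residual}
We have $\|\rho\|_{-1}^2\lesssim\delta$.
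\end{proposition}

It follows from a pointwise bound in which every term contains a ratio of two frequencies. By \eqref{e:basic}, such a ratio produces a factor $\delta$.

\begin{lemma}\label{l:pointwise}
Let $n\ge1$.
\begin{enumerate}
\item[(a)] If $|p_1|<1$, then $|\rho(\sigma)|\le C^n|p_1|$. Moreover, $\rho(\sigma)=0$ if $\sigma$ has a second point in the unit disc.
\item[(b)] If $|p_1|>1$ and $n=1$, then $|\rho(\sigma)|\le3$.
\item[(c)] If $|p_1|>1$ and $n\ge2$, then
\[
|\rho(\sigma)|\le C^n\Big(\frac{|p_{n-1}|}{|p_n|}\,|K|+\frac{|p_{n-2}|}{|p_{n-1}|}\,|p_n|\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Only the term $j=1$ of \eqref{e:Lpsi} can be non-zero, and only if $\sigma\setminus p_1$ avoids the unit disc. In that case $|K-p_1|\,|\psi(\sigma\setminus p_1)|\le n2^{n-1}$ by \eqref{e:size}.

\medskip
(b) For $|p|\ge|q|\ge1$, set
\[
\beta(p,q)=\tfrac12\big[(p+q)\cdot(q+D(|p|)p)\big]\,\big(w(p)\cdot q\big).
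\]
When the bracket is expanded, the term $D(|p|)|p|^2$ contributes exactly $p\cdot q$. The other terms of the bracket add up to at most $3D(|p|)|p||q|$ in absolute value, and the whole bracket is at most $2D(|p|)|p||p+q|$. Hence
\begin{equation}\label{e:beta}
|p\cdot q-\beta(p,q)|\le3|q|^2,\qquad|\beta(p,q)|\le2|q|\,|p+q| .
\end{equation}
Since $\rho(\{p\})=p\cdot\theta-\beta(p,\theta)$, the first inequality proves (b).

\medskip
(c) Write $p=p_n$, $q=p_{n-1}$, $r=|p_{n-2}|$ and $K=p+q+k$, so that $|k|\le nr$. The vector $J=p_{n-2}\,\psi(\sigma\setminus\{p,q\})$ satisfies $|J|\le2^n$, and \eqref{e:psi} gives
\[
\psi(\sigma\setminus p)=w(q)\cdot J,\qquad\psi(\sigma\setminus q)=w(p)\cdot J,\qquad\psi(\sigma)=(w(p)\cdot q)\,(w(q)\cdot J).
\]

\noindent\emph{Step 1. Reduction to the two largest frequencies.} By \eqref{e:size}, each term of \eqref{e:Lpsi} with $j\le n-2$ is at most $r\cdot n|p|\cdot2^n/|p|$ in absolute value. In the remaining three terms, the part involving $k$ is
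\[
(p\cdot k)\,\psi(\sigma\setminus p)+(q\cdot k)\,\psi(\sigma\setminus q)-\tfrac12k\cdot\big(k+2q+p+D(|p|)p\big)\,\psi(\sigma).
\]
By \eqref{e:size} again, the first summand is $O(C^nr|p|/|q|)$ and the other two are $O(C^nr)$. Consequently,
\begin{equation}\label{e:reduced}
\rho(\sigma)=v\cdot J+O\Big(C^n\frac{r|p|}{|q|}\Big),\qquad v=(p\cdot q)\big(w(p)+w(q)\big)-\beta(p,q)\,w(q).
\end{equation}

\noindent\emph{Step 2. Two bounds on $v$.} Write $v=(p\cdot q)w(p)+(p\cdot q-\beta(p,q))w(q)$. The first inequality in \eqref{e:beta} gives $|v|\le8|q|$.

The second bound exploits that $w$ is odd, which is the source of the cancellation found in \cite{CG} for $p\approx-q$. We have
\[
\Big|\frac p{|p|^2}+\frac q{|q|^2}\Big|=\frac{|p+q|}{|p||q|},\qquad\Big|\frac1{D(|p|)}-\frac1{D(|q|)}\Big|\le4\pi\delta\,\frac{|p|-|q|}{|q|}\le4\pi\delta\,\frac{|p+q|}{|q|},
\]
where we used $D\ge1$ and $|D'(s)|\le4\pi\delta/s$. It follows that
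\begin{equation}\label{e:odd}
|w(p)+w(q)|\le(2+8\pi\delta)\,\frac{|p+q|}{|p||q|}.
\end{equation}
Together with the second inequality in \eqref{e:beta}, this gives $|v|\lesssim|p+q|$.

\medskip
\noindent\emph{Conclusion.} Since $|p|\le2\max(|q|,|p+q|)$, the two bounds combine to
\[
|v|\lesssim\min(|q|,|p+q|)\le\frac{2|q|\,|p+q|}{|p|}\le\frac{2|q|}{|p|}\,|K|+2nr .
\]
Inserting this into \eqref{e:reduced}, and using $r\le r|p|/|q|$, proves (c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:residual}]
We integrate $|\rho|^2/(1+|K|^2)$ as in \eqref{e:norm} over each of the three regions of Lemma~\ref{l:pointwise}, using \eqref{e:basic}.

In region (a), the sets of size $n$ contribute at most $C^n\pi\delta\,(2M)^{n-1}/(n-1)!$. In region (b) we have $|p_1|^2\le2(1+|K|^2)$, so the contribution is at most $18\pi\delta$. In region (c),
\[
\frac{|\rho(\sigma)|^2}{1+|K|^2}\le C^n\Big(\frac{|p_{n-1}|^2}{|p_n|^2}+\frac{|p_{n-2}|^2}{|p_{n-1}|^2}\,\frac{|p_n|^2}{1+|K|^2}\Big).
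\]
Integrate over $p_n$ and then over $p_{n-1}$. The first term in the parentheses gives at most $\pi\delta\cdot2M$. The second gives at most $M\cdot\pi\delta$, by the definition of $M$. The remaining $n-2$ ordered points give a factor of at most $(2M)^{n-2}/(n-2)!$.

Because of the factorials, the sum of these contributions over $n$ is $O(\delta)$.
\end{proof}

Theorem~\ref{t:criterion} with $\kappa=\frac12D(1)$, Lemma~\ref{l:L2} and Proposition~\ref{p:residual} now give
\begin{equation}\label{e:key}
\big\|\E[e^{\iota\theta\cdot X_t}]-e^{-\frac12D(1)t}\big\|_{L^2(\pi)}\lesssim(1+t)\sqrt\delta,\qquad|\theta|=1,\quad t\ge0 .
\end{equation}

\section{The invariance principle}\label{s:IP}

We return to a fixed $V$, with $\gamma$ as in \eqref{e:weak}. From now on, constants may depend on $V$, $\alpha$, and the times and frequencies under consideration, but not on $\eps$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
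\emph{Step 1. Scaling.} Fix $c>0$ and let $\ell=c\eps$. The process $\tilde X_t=\ell X_{t/\ell^2}$ solves \eqref{e:sde} with coupling constant $1$, mollifier $\tilde V=\gamma^2\ell^{-2}V(\cdot/\ell)$ and environment $\tilde\omega=\gamma\ell^{-1}\omega(\cdot/\ell)$. The Fourier transform of $\tilde V$ is $\gamma^2\hat V(\ell\,\cdot)$, and $\tilde\omega$ has the covariance \eqref{e:cov} associated with $\tilde V$. The previous sections therefore apply to $\tilde X$. In particular, $\eta$ is stationary.

Let $\delta$, $M$ and $D$ be the quantities attached to $\tilde V$. Then $\delta=\gamma^2\sup\hat V$. Splitting the integral that defines $M$ at $|p+k|=1/\ell$ gives
\[
M\le\gamma^2\big(\pi\log(1+\ell^{-2})\sup\hat V+V(0)\big)\lesssim1 .
\]
Thus $\delta+M$ is bounded uniformly in $\eps$. Since $\hat V$ is Lipschitz and integrable,
\[
D(1)^2=1+4\gamma^2\int_{|p|>\ell}\frac{\hat V(p)}{|p|^2}\,\dd p=1+4\pi\hat V(0)\,\gamma^2\log(1+\ell^{-2})+O(\gamma^2).
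\]
By \eqref{e:weak}, $\gamma^2\log(1+\ell^{-2})=\alpha^2+O(\gamma^2)$, and so $D(1)=\varsigma^2+O(\gamma^2)$.

\medskip
\noindent\emph{Step 2. One increment.} Given $\theta\ne0$, take $c=|\theta|$, so that $\theta\cdot X^\eps_t=\frac\theta{|\theta|}\cdot\tilde X_{|\theta|^2t}$. By \eqref{e:key} and Step~1, the function $u_{\theta,t}(\omega)=\E[e^{\iota\theta\cdot X^\eps_t}]$ satisfies
\begin{equation}\label{e:one}
\big\|u_{\theta,t}-e^{-\frac12\varsigma^2|\theta|^2t}\big\|_{L^2(\pi)}\lesssim\gamma .
\end{equation}
For $\theta=0$ this is trivial.

\medskip
\noindent\emph{Step 3. Several increments.} Let $\Xi_n$ be the random variable inside the expectation in \eqref{e:fdd}, with $\Xi_0=1$. The Markov property gives
\[
\E[\Xi_n]=\E\big[\Xi_{n-1}\,u_{\theta_n,t_n-t_{n-1}}(\eta_{t_{n-1}/\eps^2})\big].
\]
Here $|\Xi_{n-1}|=1$, and $\eta_{t_{n-1}/\eps^2}$ has law $\pi$ under $\bfP$. Jensen's inequality and \eqref{e:one} therefore yield
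\[
\big\|\E[\Xi_n]-e^{-\frac12\varsigma^2|\theta_n|^2(t_n-t_{n-1})}\,\E[\Xi_{n-1}]\big\|_{L^2(\pi)}\lesssim\gamma ,
\]
and \eqref{e:fdd} follows by induction on $n$.

\medskip
\noindent\emph{Step 4. Tightness.} By the Markov property and the stationarity of $\eta$, the increments of $X^\eps$ are stationary under $\bfP$. Corollary~\ref{c:moment} and Step~1 with $c=1$ then give $\bfE|X^\eps_t-X^\eps_s|^4\lesssim|t-s|^2$ for $s,t\in[0,T]$. By Kolmogorov's criterion, the laws of $X^\eps$ are tight on $C([0,T],\R^2)$. Integrating \eqref{e:fdd} over $\omega$ shows that every limit point is the law of $\varsigma W$.
\end{proof}

\section{Convergence of the environment}\label{s:env}

Theorem~\ref{t:env} follows from two observations. The occupation term in \eqref{e:env} is negligible as a distribution, and \eqref{e:fdd} makes the path asymptotically independent of the initial field.

\begin{proof}[Proof of Theorem~\ref{t:env}]
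With $\omega^\eps=\eps^{-1}\omega(\cdot/\eps)$ and $V^\eps=\eps^{-2}V(\cdot/\eps)$, we have
\[
\eta^\eps_t=\omega^\eps(\,\cdot+X^\eps_t)+\gamma\int_0^t\nabla V^\eps(\,\cdot+X^\eps_t-X^\eps_s)\,\dd s .
\]
Tested against $g\in H$, the last term is at most $\gamma T\|V\|_{L^1}\|\ddiv g\|_\infty\lesssim\gamma\|g\|_H$ in absolute value. It therefore tends to $0$ in $C([0,T],H^*)$.

The field $\omega^\eps$ can be realised by applying the Fourier multiplier $2\pi\iota\frac p{|p|}\hat V(\eps p)^{1/2}$ to a white noise on $\R^2$, and the choice $\eps=0$ gives $\bar\omega$. Under this coupling, for an orthonormal basis $(g_i)$ of $H$, the mean of $\|\omega^\eps-\bar\omega\|^2_{H^*}$ is at most a constant times
\[
\int\big|\hat V(\eps p)^{1/2}-\hat V(0)^{1/2}\big|^2\sum_i|\hat g_i(p)|^2\,\dd p .
\]
The embedding of $H$ into $L^2$ is Hilbert--Schmidt, because $(1+|x|^2)^{-1}$ and $(1+|p|^2)^{-25}$ are square integrable. So $\sum_i|\hat g_i|^2$ is integrable, and dominated convergence shows that $\omega^\eps\to\bar\omega$ in law on $H^*$.

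The pair $(\omega^\eps,X^\eps)$ is thus tight. For every bounded continuous $F\colon H^*\to\R$, \eqref{e:fdd} gives $\bfE[F(\omega^\eps)\Xi_n]-\bfE[F(\omega^\eps)]\,\bfE[\Xi_n]\to0$. Hence the pair converges in law to $(\bar\omega,\varsigma W)$, with independent components.

Finally, translations form a strongly continuous group on $H$, and hence on $H^*$. The map $(h,x)\mapsto(h(\cdot+x_t))_{t\le T}$ is therefore continuous from $H^*\times C([0,T],\R^2)$ to $C([0,T],H^*)$. The continuous mapping theorem completes the proof.
\end{proof}

\appendix

\section{Stationarity and time reversal}\label{s:reversal}

In \cite{TTV,HTV}, the symmetry of Lemma~\ref{l:reversal} is derived from the generator. We give a pathwise argument, which avoids questions about domains. It uses two classical results. The first is Girsanov's theorem for drifts of linear growth \cite[Section~3.5]{KS}. The second is the Cameron--Martin formula \cite{Jan}: if $Y$ is a real element of the first chaos, then $\omega-\E_\pi[Y\omega]$ has law $\pi$ under the measure $e^{Y-\frac12\Var Y}\pi$.

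\begin{proof}[Proof of Lemma~\ref{l:reversal}]
We regard $\eta$ as the function of $(\omega,X)$ defined by \eqref{e:env}. Substitution gives
\begin{align*}
(\eta_t\circ\cR_T)(x)&=-\omega(x+X_{T-t})-\Big(\int_0^T-\int_{T-t}^T\Big)\nabla V(x+X_{T-t}-X_s)\,\dd s\\
&=-\eta_{T-t}(x).
\end{align*}
Let $\bfQ$ be the law under which $\omega\sim\pi$ and $X$ is an independent Brownian motion. The second equation in \eqref{e:spde} also holds under $\bfQ$. By Girsanov's theorem, the law of $(\omega,X)$ under $\bfP$ has density
\[
\exp\Big(-\int_0^T\eta_t(0)\cdot\dd X_t-\frac12\int_0^T|\eta_t(0)|^2\,\dd t\Big)=e^{A+N/2}
\]
with respect to $\bfQ$. Here we passed to the Stratonovich integral and set
\[
A=-\int_0^T\eta_t(0)\circ\dd X_t-\frac12\int_0^T|\eta_t(0)|^2\,\dd t,\qquad N=\int_0^T\ddiv\eta_t(0)\,\dd t .
\]

Fix the path $X$ and let $Y=\int_0^T\ddiv\omega(X_t)\,\dd t$. By \eqref{e:cov},
\[
\E_\pi[Y\omega(x)]=-\int_0^T\nabla V(x-X_t)\,\dd t,\qquad\Var Y=-\int_0^T\!\!\int_0^T\Delta V(X_t-X_s)\,\dd s\,\dd t .
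\]
Thus $N=Y-\frac12\Var Y$, and $\eta_T$ is the translate of $\omega-\E_\pi[Y\omega]$ by $X_T$. As $\pi$ is invariant under translations and under a change of sign, the Cameron--Martin formula shows that $-\eta_T$ has law $\pi$ under $e^N\pi$. This holds for every path $X$, and Wiener measure is invariant under $X\mapsto X_{T-\cdot}-X_T$. Therefore
\begin{equation}\label{e:push}
\cR_T\text{ maps the measure }e^N\bfQ\text{ to }\bfQ .
\end{equation}

From $\eta_t\circ\cR_T=-\eta_{T-t}$ we get $N\circ\cR_T=-N$. We also get $A\circ\cR_T=A$ almost surely. Indeed, the Stratonovich integral is the limit in $\bfQ$-probability of trapezoidal sums along uniform partitions. These sums are invariant under $\cR_T$, and by \eqref{e:push}, composition with $\cR_T$ preserves convergence in $\bfQ$-probability. For every bounded measurable $F$, we conclude that
\[
\bfE[F\circ\cR_T]=\int\Big[\big(e^{A+N/2}F\big)\circ\cR_T\Big]\,e^N\,\dd\bfQ=\int e^{A+N/2}F\,\dd\bfQ=\bfE[F].\qedhere
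\]
\end{proof}

\end{document}
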